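\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Kmax}{\overline{K}}
\newcommand{\Kmin}{\underline{K}}

\begin{document}

\title{Optimal bounds on charge and longitudinal momentum distributions in transverse coordinate space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how far the quark charge and longitudinal momentum distributions in transverse coordinate space are fixed by the parton distribution and the form factors $F_1$, $F_2$, $A$ and $B$. No shape is assumed for the light-front wave functions and the number of partons is arbitrary. We give a necessary and sufficient condition for the five functions of a flavor to come from one state, and construct quark-diquark wave functions which reproduce them exactly. We then obtain explicit optimal bounds on all positive radial moments of both distributions, and on the twice integrated charge outside any given radius. All these bounds are saturated by the same two limiting states. Only the averages of $1$, $\ln r$ and $1/r$ over the charge distribution are always fixed by the data, the last one being $\int_0^\infty dQ\,(F_1-A)$. We also show that under QCD evolution the allowed range closes faster than the difference between the coordinate-space and impact-parameter moments.
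\end{abstract}

\maketitle

\section{Introduction}

The spatial structure of the nucleon is a nonperturbative property of Quantum Chromodynamics (QCD), and light-front wave functions (LFWFs) give it a probabilistic meaning. The Fourier transform of the Dirac form factor $F_1$ is the charge density in the impact parameter $b$ \cite{soper,burkardt,diehl,miller}. The transform of the gravitational form factor $A$ is the density of longitudinal momentum \cite{abidin}. The helicity-flip form factors $F_2$ and $B$ describe the distortion of these densities in a transversely polarized nucleon.

The impact parameter is measured from the center of momentum of the whole nucleon. The coordinate $r$ conjugate to the quark transverse momentum is instead the distance between the quark and its spectators. The charge distribution $P(r)$ in this coordinate was introduced by Hwang, Kim and Kim \cite{hwang} and studied further in Ref.~\cite{kumar}. Mondal, Kumar, Dahiya and Chakrabarti \cite{mkdc} evaluated it, together with the longitudinal momentum distribution $P_L(r)$, in the AdS/QCD quark-diquark model of Ref.~\cite{gutsche}. They found that their model and that of Ref.~\cite{hwang} agree in impact-parameter space but differ in coordinate space, most visibly for the neutron.

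The same distance has been studied with fits of generalized parton distributions (GPDs) \cite{largex,dfjk,arrington}. Recent determinations of GPDs use constrained profile functions \cite{nam,capelo}, calibrated spectator models \cite{terlecki} or Bayesian reconstruction \cite{yu}. Their results depend on an ansatz or a prior. The known positivity bounds \cite{pobylitsa,burkardtE,hagler} need no ansatz, but they do not say which coordinate-space distributions are compatible with given data.

In the present work we solve this problem for the data set consisting of the parton distribution $q(x)$ and the four form factors of a flavor. We determine when LFWFs with these data exist, and we find the exact range which they allow for the moments of $P$ and $P_L$. Every model which reproduces the data lies in this range, and no smaller range can be deduced from the data alone.

Our method rests on the observation that the gravitational form factors fix the mean of $x$ at each $b$. This makes the problem one of martingale optimal transport, a subject developed for option pricing \cite{bhp}. The mathematical tools are Strassen's convex order \cite{strassen}, the shadow couplings of Beiglb\"ock and Juillet \cite{bj1,bj2}, and the convex-envelope formula of Beiglb\"ock, Hobson and Norgilas \cite{bhn}. We claim no novelty for these tools, and reprove what we need of them. To our knowledge, the reduction of the hadronic problem to them and the resulting criterion, bounds and wave functions are new.

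The paper is arranged as follows. Section~\ref{sec:lf} defines the distributions and the data. In Section~\ref{sec:exist} we give the condition for wave functions to exist. The charge distribution is treated in Section~\ref{sec:charge}, and the longitudinal momentum distribution and the scale dependence in Section~\ref{sec:mom}. Section~\ref{sec:sum} contains our conclusions. The constructions are carried out in the appendices.

\section{Light-front wave functions and impact-parameter densities}\label{sec:lf}

We consider one flavor and omit its label. As in Ref.~\cite{mkdc}, antiquarks are absent at the input scale $\mu_0$; we return to them in Section~\ref{sec:charge}. The spectator system is otherwise arbitrary. From the GPDs $H$ and $E$ at zero skewness we form
\begin{equation}\label{h}
h_\sigma(x,b)=\int_0^\infty\frac{Q\,dQ}{4\pi}\Big[J_0(Qb)H(x,Q^2)+\sigma\frac{Q}{2M}J_1(Qb)E(x,Q^2)\Big],\qquad \sigma=\pm ,
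\end{equation}
where $M$ is the nucleon mass. In a transversely polarized nucleon the quark density is $(1+\sin\theta)h_++(1-\sin\theta)h_-$, with $\theta$ the angle between the spin and ${\bf b}_\perp$ \cite{burkardt}. This density is a sum of squared LFWFs over all Fock sectors \cite{diehl}, so that $h_\sigma\ge0$. The unpolarized density is $h=h_++h_-$.

Since $\sum_i x_i{\bf b}_{\perp i}=0$, the quark lies at the distance $r=b/(1-x)$ from the center of momentum of the spectators \cite{largex,arrington}. The coordinate-space distributions are therefore
\begin{equation}\label{P}
\begin{pmatrix}P(r)\\ P_L(r)\end{pmatrix}=\int_0^1dx\begin{pmatrix}1\\ x\end{pmatrix}(1-x)^2\,h\big(x,(1-x)r\big).
\end{equation}
For a two-body state these are the distributions of Ref.~\cite{mkdc} divided by $4\pi$. They are normalized so that $\int d^2r\,P=n$, the number of quarks of the flavor.

Let $\rho_\sigma(b)$ be the right-hand side of Eq.~(\ref{h}) with $(H,E)$ replaced by $(F_1,F_2)$. Let $\rho_{L\sigma}(b)$ be the same expression with $(A,B)$. The usual densities are $\rho=\rho_++\rho_-$ and $\rho_L=\rho_{L+}+\rho_{L-}$. A state reproduces the five data functions precisely when
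\begin{equation}\label{data}
\sum_\sigma\int d^2b\,h_\sigma=q(x),\qquad \int_0^1dx\,h_\sigma=\rho_\sigma(b),\qquad \int_0^1dx\,x\,h_\sigma=\rho_{L\sigma}(b).
\end{equation}
Throughout we assume the evident necessary conditions
\begin{equation}\label{trivial}
q\ge0,\quad 0\le\rho_{L\sigma}\le\rho_\sigma,\quad \int d^2b\,\rho=\int dx\,q=n<\infty,\quad \int d^2b\,\rho_L=\int dx\,xq .
\end{equation}
We also assume that $\int dx\,q\,|\ln(1-x)|$ and $\int d^2b\,\rho\,|\ln b|$ are finite. A \textit{solution} is a pair of positive measures $h_\sigma\,dx\,d^2b$ obeying Eq.~(\ref{data}); it may contain delta functions. It is \textit{regular} if the $h_\sigma$ are integrable functions. Square-integrable LFWFs always give a regular solution.

Conversely, every regular solution comes from a scalar quark-diquark state. We take the helicity structure of Refs.~\cite{gutsche,mkdc}, which in coordinate space reads
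\begin{equation}\label{wf}
\tilde\psi^+_+=\tilde\psi^-_-=u(x,r),\qquad \tilde\psi^+_-=-ie^{i\varphi}v(x,r),\qquad \tilde\psi^-_+=ie^{-i\varphi}v(x,r).
\end{equation}
Here $\varphi$ is the azimuth of ${\bf r}_\perp$, and we leave the real functions $u$ and $v$ free. The overlap formulas \cite{bhms,mkdc} give
\begin{equation}
H=\int\frac{d^2r}{4\pi}J_0\big((1-x)Qr\big)(u^2+v^2),\qquad \frac{Q}{2M}E=\int\frac{d^2r}{4\pi}J_1\big((1-x)Qr\big)\,2uv .
\end{equation}
Hence $h_\sigma=(u+\sigma v)^2/[8\pi(1-x)^2]$ at $b=(1-x)r$. Any prescribed $h_\sigma\ge0$ are obtained by choosing
\begin{equation}\label{inverse}
\begin{pmatrix}u\\ v\end{pmatrix}=\sqrt{2\pi}\,(1-x)\begin{pmatrix}\sqrt{h_+}+\sqrt{h_-}\\ \sqrt{h_+}-\sqrt{h_-}\end{pmatrix}_{b=(1-x)r}.
\end{equation}
As in Ref.~\cite{mkdc}, this state is normalized to $n$. Bounds proved for solutions thus hold for any number of partons, while their optimality can be shown within the quark-diquark model.

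\section{Wave functions constructed from the data}\label{sec:exist}

We write $y_+=\max(y,0)$. For real $c$ and a set $S$ of radii we define
\begin{equation}\label{Kk}
K(c)=\int_0^1dx\,(x-c)_+\,q(x),\qquad k_S(c)=\sum_\sigma\int_{b\in S}d^2b\,\big(\rho_{L\sigma}-c\,\rho_\sigma\big)_+ ,
\end{equation}
and put $k=k_{(0,\infty)}$. The function $K$ is known from the parton distribution and $k_S$ from the form factors. Both are convex. By Eq.~(\ref{trivial}), $k=K$ outside $0<c<1$.

\medskip\noindent\textbf{Result 1.} \textit{A solution exists if and only if
\begin{equation}\label{crit}
k(c)\le K(c)\qquad\text{for }0<c<1 .
\end{equation}
Square-integrable LFWFs with the given data exist if and only if, in addition, the set $Z=\{c\in[0,1]:k(c)=K(c)\}$ satisfies $\int_Zq\,dx=0$. They can then be chosen in the form (\ref{wf}).}
\medskip

The first statement is Strassen's condition \cite{strassen} for the present problem. To see that it is necessary, note that at each $b$ and $\sigma$
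\begin{equation}\label{jensen}
\int dx\,(x-c)_+h_\sigma-(\rho_{L\sigma}-c\rho_\sigma)_+=\min\Big\{\int dx\,(x-c)_+h_\sigma,\ \int dx\,(c-x)_+h_\sigma\Big\}\ge0 .
\end{equation}
Summing over $\sigma$ and integrating over $b$ gives Eq.~(\ref{crit}).

Now let the solution be regular and take $c\in Z$. The right-hand side of Eq.~(\ref{jensen}) then vanishes for almost every $b$, so $h_\sigma(\cdot,b)$ lies entirely on one side of $c$. We apply this to a countable dense subset of $Z$. For almost every $b$, the open interval between the endpoints of the support of $h_\sigma(\cdot,b)$ contains no point of that subset, and hence no point of $Z$. It follows that $\int_Z h_\sigma\,dx=0$, and so $\int_Zq\,dx=0$. The sufficiency of both conditions is proved by construction in Appendix~\ref{app:con}.

Condition (\ref{crit}) is stronger than Eq.~(\ref{trivial}). For example, its integral over $c$ gives $\sum_\sigma\int d^2b\,\rho_{L\sigma}^2/\rho_\sigma\le\int dx\,x^2q$. Take $q=20x(1-x)^3$, $F_1=e^{-\beta Q^2}$, $A=\frac13e^{-\beta Q^2/\lambda}$ and $F_2=B=0$. Equation~(\ref{trivial}) allows $1\le\lambda\le3$. The new inequality reads $\lambda^2/(2\lambda-1)\le9/7$, which excludes $\lambda>(9+3\sqrt2)/7\simeq1.89$.

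From now on we assume that both conditions of Result 1 hold.

\section{Charge distributions in coordinate space}\label{sec:charge}

The correlation between $x$ and $b$ in a solution is described by
\begin{equation}
K_\ell(c)=\int_{b>\ell}d^2b\int_0^1dx\,(x-c)_+\,h(x,b).
\end{equation}
Let $\conv f$ denote the greatest convex function on the real line lying below $f$. From the data alone we construct
\begin{equation}\label{env}
\Kmax_\ell=\conv\big(K-k_{(0,\ell]}\big),\qquad \Kmin_\ell=K-\conv\big(K-k_{(\ell,\infty)}\big).
\end{equation}

\medskip\noindent\textbf{Result 2.} \textit{Every solution obeys
\begin{equation}\label{main}
\Kmin_\ell(c)\le K_\ell(c)\le\Kmax_\ell(c)\qquad\text{for all }\ell\text{ and }c .
\end{equation}
One solution attains the upper bound for all $\ell$ and $c$ at once, and another attains the lower bound. Each bound is approached, uniformly in $\ell$ and $c$, by wave functions (\ref{wf}) which reproduce $q$, $F_1$, $F_2$, $A$ and $B$ exactly.}
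\medskip

Integrating Eq.~(\ref{jensen}) over $b\le\ell$ and summing over $\sigma$ gives $K-K_\ell\ge k_{(0,\ell]}$. Thus $K_\ell$ is a convex function below $K-k_{(0,\ell]}$, which is the upper bound. In the same way $K-K_\ell$ is a convex function below $K-k_{(\ell,\infty)}$, which is the lower bound. The saturating solutions and the wave functions are constructed in Appendix~\ref{app:con}.

To pass to coordinate space, let $N(R)=\int_{r>R}d^2r\,P$ be the charge outside the radius $R$, in units of the quark charge. We integrate it twice:
\begin{equation}
T(R)=\int_R^\infty dR'\,\frac{R'-R}{R'^2}\,N(R')=\int_{r>R}d^2r\,P(r)\Big[\ln\frac rR-1+\frac Rr\Big].
\end{equation}
No information is lost in this step, since $N=R^2T''$. For $r=b/(1-x)$ an elementary integration gives
\begin{equation}
\Big[\ln\frac rR-1+\frac Rr\Big]\theta(r-R)=R\int_0^b\frac{d\ell}{\ell^2}\Big(x-1+\frac\ell R\Big)_+ .
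\end{equation}
Averaging with $h$, we find $T(R)=R\int_0^\infty d\ell\,\ell^{-2}K_\ell(1-\ell/R)$. Therefore
\begin{equation}\label{Tbound}
R\int_0^\infty\frac{d\ell}{\ell^2}\,\Kmin_\ell\Big(1-\frac\ell R\Big)\le T(R)\le R\int_0^\infty\frac{d\ell}{\ell^2}\,\Kmax_\ell\Big(1-\frac\ell R\Big).
\end{equation}
The upper bound is finite: it is the value of $T$ for a solution, and the integrand of $T$ is at most $|\ln(b/R)|+|\ln(1-x)|$. By Result 2 and dominated convergence, each side of Eq.~(\ref{Tbound}) is approached for every $R$ by a single sequence of wave functions. These bounds are thus optimal at every radius.

We turn to the moments $M_s=\int d^2r\,r^sP$ with $s>0$. For a function $\chi(x)$ with $\chi''=w\ge0$ we have $\chi(x)=\chi(0)+\chi'(0)x+\int_0^1dc\,w(c)(x-c)_+$. Combining this with $b^s=s\int_0^bd\ell\,\ell^{s-1}$ gives
\begin{equation}\label{I}
\begin{split}
\int dx\,d^2b\;b^s\chi(x)\,h&=\int d^2b\;b^s\big[\chi(0)\rho+\chi'(0)\rho_L\big]+I_s[w],\\
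I_s[w]&=s\int_0^\infty d\ell\,\ell^{s-1}\int_0^1dc\;w(c)\,K_\ell(c).
\end{split}
\end{equation}
We denote by $\underline I_s[w]$ and $\overline I_s[w]$ the last integral with $K_\ell$ replaced by $\Kmin_\ell$ and $\Kmax_\ell$.

\medskip\noindent\textbf{Result 3.} \textit{Let $w$ be continuous and positive on $(0,1)$. If $\overline I_s[w]<\infty$, the values of $I_s[w]$ over all LFWFs with the given data are exactly the open interval $(\underline I_s[w],\overline I_s[w])$, which is never empty. If $\overline I_s[w]=\infty$, the values are not bounded above.}
\medskip

Indeed, Eq.~(\ref{main}) gives the bounds. If $\overline I_s$ is finite, dominated convergence shows that both ends are approached by regular solutions. Convex combinations of regular solutions are regular, so all intermediate values occur, and Eq.~(\ref{inverse}) turns each of them into a wave function. The ends themselves do not occur, because any regular solution can be deformed so as to raise or lower $I_s$ (Appendix~\ref{app:def}). The case $\overline I_s=\infty$ follows from Fatou's lemma.

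For the charge distribution we take $\chi=(1-x)^{-s}$. The exact range of its moments is then
\begin{equation}\label{Mrange}
\underline I_s[w_s]<M_s-\int d^2b\;b^s(\rho+s\rho_L)<\overline I_s[w_s],\qquad w_s(c)=\frac{s(s+1)}{(1-c)^{s+2}} ,
\end{equation}
whenever the upper end $\overline M_s$ of $M_s$ is finite. By H\"older's inequality this is the case for $s<\gamma+1$ if $q=O((1-x)^\gamma)$ and $\rho$ has finite moments of all orders. For $\gamma=3$ it includes the mean and the mean square radius.

Since $\underline I_s\ge0$, each moment of $P$ exceeds that of $\rho$ by more than $s$ times that of $\rho_L$. The broadening seen in Refs.~\cite{hwang,mkdc} therefore has a lower limit set by the gravitational form factor. Result 3 also shows that even a perfect fit to all five functions leaves every such moment undetermined.

Some averages are nevertheless fixed. From $1/r=(1-x)/b$ and $\ln r=\ln b-\ln(1-x)$ we obtain
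\begin{align}
\int d^2r\,\frac{P(r)}{r}&=\int d^2b\,\frac{\rho-\rho_L}{b}=\int_0^\infty dQ\,\big[F_1(Q^2)-A(Q^2)\big],\label{sr1}\\
\int d^2r\,P(r)\ln r&=\int d^2b\,\rho\ln b-\int_0^1dx\,q\ln(1-x).\label{sr2}
\end{align}
The last form of Eq.~(\ref{sr1}) holds when $F_1-A$ is integrable. It follows from $\int_0^\infty dQ\,e^{-\epsilon Q}J_0(Qb)=(b^2+\epsilon^2)^{-1/2}$ and monotone convergence as $\epsilon\to0$.

Apart from the normalization, there are no other sum rules of this kind. For a smooth function $\phi(r)$, define $g$ by $g(1/r)=r\phi'(r)$. Then
\begin{equation}
\partial_b\,\partial_x^2\,\phi\Big(\frac{b}{1-x}\Big)=\frac{g''(1/r)}{b^3}.
\end{equation}
Suppose that $h$ is continuous and positive, as in the model of Ref.~\cite{mkdc}. If $g''\neq0$ somewhere, the deformation of Appendix~\ref{app:def} changes the average of $\phi$ without changing the data. So the average is fixed only if $g$ is linear, that is, only if $\phi$ is a combination of $1$, $\ln r$ and $1/r$.

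For the nucleons, isospin symmetry gives $P^p=\frac23P^u-\frac13P^d$ and $P^n=\frac23P^d-\frac13P^u$, with $n_u=2$ and $n_d=1$. Writing $\underline M_s$ for the lower end of $M_s$, we have
\begin{equation}\label{nucl}
\begin{split}
\tfrac23\underline M_s^u-\tfrac13\overline M_s^d&<M_s^p<\tfrac23\overline M_s^u-\tfrac13\underline M_s^d,\\
\tfrac23\underline M_s^d-\tfrac13\overline M_s^u&<M_s^n<\tfrac23\overline M_s^d-\tfrac13\underline M_s^u .
\end{split}
\end{equation}
These ranges are exact when the two flavors have independent wave functions, as in Refs.~\cite{hwang,mkdc}. In that setting the data fix the sign of the neutron mean square radius precisely when the second interval, at $s=2$, excludes zero.

As an illustration, we take $q=20x(1-x)^3$, a density $\rho$ which is uniform on a disk of radius $a$, $A=F_1/3$ and $F_2=B=0$. The envelopes can be found by hand (Appendix~\ref{app:ex}), with the result
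\begin{equation}\label{example}
1.261\simeq\frac{19310}{15309}<\frac{M_2}{a^2}<\frac{31720}{15309}\simeq2.072 .
\end{equation}
The impact-parameter moment is $a^2/2$, and the factorized density $h=q\rho$ gives $M_2=5a^2/3$. If $A$ is left free, the ends move to $20/21$ and $50/21$. The gravitational form factor thus removes $43\%$ of the range in this example.

If antiquarks are present, Results 1--3 apply to the valence combination, provided that its densities $h_\sigma$ are nonnegative, as assumed in Ref.~\cite{dfjk}. The functions $A$ and $B$ are then the valence moments. Suppose that only the full $A$ and $B$ are known, and let $\delta=2\int dx\,x\bar q$. The sea adds to $\rho_{L\sigma}$ nonnegative terms of total integral $\delta$, so it raises each $k_S$ by at most $\delta$. With the envelopes computed from the full form factors, we therefore still have $\Kmin_\ell-\delta\le K_\ell\le\Kmax_\ell+\delta$. We do not claim that these wider bounds are optimal.

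\section{Longitudinal momentum distribution in coordinate space}\label{sec:mom}

The moments of $P_L$ correspond to $\chi=x(1-x)^{-s}$ in Eq.~(\ref{I}). Its second derivative
\begin{equation}
w_{Ls}(c)=\frac{s\,[2+(s-1)c]}{(1-c)^{s+2}}
\end{equation}
is positive for all $s>0$. When $\overline M_s$ is finite, Result 3 gives the exact range
\begin{equation}\label{Lrange}
\underline I_s[w_{Ls}]<\int d^2r\,r^sP_L-\int d^2b\;b^s\rho_L<\overline I_s[w_{Ls}] .
\end{equation}
The limiting state with the widest charge distribution thus also has the widest momentum distribution, in every moment, and likewise for the narrowest.

The spectator, or bosonic, distribution of Ref.~\cite{mkdc} is $P_L^b=P-P_L$. Since $(1-x)r=b$, its first moment is fixed by the Dirac form factor alone:
\begin{equation}
\int d^2r\;r\,P_L^b(r)=\int d^2b\;b\,\rho(b).
\end{equation}

In Ref.~\cite{mkdc} the sum of the fermionic and bosonic parts per struck quark was expected to be the same for $u$ and $d$. This sum is $P^q/n_q$, so the difference between the two cases is $P^d-\frac12P^u=\frac32P^n$. It is the neutron charge distribution, and need not be a defect of the model. By Eq.~(\ref{sr1}), it cannot vanish identically in any model unless $\int_0^\infty dQ\,[F_1^n-\frac23A^d+\frac13A^u]=0$.

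Finally we consider a state specified at $\mu_0$ and probed at a higher scale $\mu$. At leading order the valence density obeys the nonsinglet evolution equation at fixed $b$ \cite{ap,dfjk}. Its effect is to replace $x$ by $zx$, where $z\in(0,1]$ has a probability distribution independent of $x$ and $b$. For a fixed number $n_f$ of flavors,
\begin{equation}
\langle z\rangle=\eta^{32/(9\beta_0)},\qquad \langle z^2\rangle=\eta^{50/(9\beta_0)},\qquad \eta=\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)},\qquad\beta_0=11-\tfrac23n_f .
\end{equation}
Using $\chi=\langle(1-zx)^{-s}\rangle$ in Eq.~(\ref{I}), we obtain
\begin{equation}\label{evol}
M_s(\mu)=\int d^2b\;b^s\rho+s\,\langle z\rangle\int d^2b\;b^s\rho_L+I_s[w_s^\mu],\qquad w_s^\mu(c)=\big\langle z^2w_s(zc)\big\rangle ,
\end{equation}
where the densities on the right refer to $\mu_0$.

The weight $w_s^\mu$ is positive, so Result 3 gives the exact range at every scale, with the same two limiting states. Moreover $w_s^\mu\le\langle z^2\rangle w_s$, because $w_s$ is increasing. If $\overline M_s$ is finite at $\mu_0$, the last term of Eq.~(\ref{evol}) and the width of its range are therefore $O(\eta^{50/(9\beta_0)})$.

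Consequently $M_s(\mu)$ tends to the impact-parameter moment as $\mu\to\infty$. The leading difference falls as $\eta^{32/(9\beta_0)}$ and is given by the longitudinal momentum density. Relative to this difference, the part which the data leave undetermined vanishes at least as fast as $\eta^{2/\beta_0}$.

\section{Summary and Conclusions}\label{sec:sum}

We have determined what the parton distribution and the four form factors $F_1$, $F_2$, $A$, $B$ of a flavor imply for the radial moments in transverse coordinate space. The five functions come from one light-front state precisely under the conditions of Result 1. A scalar quark-diquark wave function then reproduces all of them exactly. The allowed moments of the charge and momentum distributions fill the intervals (\ref{Mrange}) and (\ref{Lrange}), and the twice integrated charge obeys the optimal bounds (\ref{Tbound}) at every radius. In place of the predictions of individual models, this gives the range of all models with the same data. The only smooth averages of $P$ on which all these models agree are the normalization and the sum rules (\ref{sr1}) and (\ref{sr2}).

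The optimality is relative to these data. A Hamiltonian, covariance at nonzero skewness, gluon form factors or constraints linking the flavors could narrow the ranges. Our pointwise bounds concern $T(R)$ and not $P(r)$ itself. We have not evaluated the bounds for experimental or lattice parametrizations; this requires only the integrals (\ref{Kk}), (\ref{I}) and two convex envelopes for each $\ell$.

\appendix

\section{Elementary theorems about convex envelopes}\label{app:env}

The first two facts below are Lemmas 2 and 3 of Ref.~\cite{bhn}. All functions are continuous on the real line, and the envelopes are assumed to be finite.

(i) \textit{If $f$ and $g$ are convex, so is $L=f-\conv(f-g)$.} We have $L\ge g$. At a point where $L=g$, a supporting line of $g$ also supports $L$. At a point where $L>g$, the envelope is linear in a neighborhood, so $L$ is convex there. A continuous function with a local supporting line at every point is convex.

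(ii) \textit{If $g$ is convex, then $\conv(\conv f-g)=\conv(f-g)$.} The left side is clearly not larger than the right. Conversely, $\conv(f-g)+g$ is convex and lies below $f$, hence below $\conv f$. So $\conv(f-g)$ is a convex function below $\conv f-g$.

We say that $f$ is a \textit{potential} if $f(c)=\int(x-c)_+\,d\nu(x)$ for a finite positive measure $\nu$ on $[0,1]$. Equivalently, $f$ is convex, linear for $c\le0$ and zero for $c\ge1$; then $\nu=f''$. We write $g\preceq f$ if $g\le f$ with equality outside $(0,1)$. In that case $g''$ and $f''$ have the same mass and the same first moment. The functions $K$ and $k_S$ are potentials.

(iii) \textit{Let $f,g_1,g_2$ be potentials with $g_1+g_2\preceq f$, and put $G=\conv(f-g_1)$. Then $G$ and $f-G$ are potentials, with $g_2\preceq G$ and $g_1\preceq f-G$.} Indeed $g_2\le G\le f-g_1$, and the outer members agree outside $(0,1)$. The convexity of $f-G$ is (i).

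\section{Construction of the solutions}\label{app:con}

\textit{Extremal solutions.} This step is the shadow construction of Refs.~\cite{bj2,bhn}. It uses only $k\preceq K$, and works for any potential $K$.

Put $G_\ell=\conv(K-k_{(0,\ell]})$. By (iii), $G_\ell$ is a potential with $k_{(\ell,\infty)}\preceq G_\ell$. For $\ell<\ell'$, (ii) gives $G_{\ell'}=\conv(G_\ell-k_{(\ell,\ell']})$. A second use of (iii) shows that $G_\ell-G_{\ell'}$ is a potential with
\begin{equation}\label{ring}
k_{(\ell,\ell']}\preceq G_\ell-G_{\ell'} .
\end{equation}
We assign the positive measure $(G_\ell-G_{\ell'})''$ in $x$ to the ring $\ell<b\le\ell'$. These measures add up over adjacent rings, and their masses equal the integrals of $\rho$ over the rings. They therefore define a positive measure in $(x,b)$, of the form $\nu_b(dx)\,d^2b$. Its $x$ distribution is $K''$, since $G_0=K$ and $G_\ell\to0$ as $\ell\to\infty$.

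Let $f_b$ be the potential of $\nu_b$, and let $g_{b\sigma}(c)=(\rho_{L\sigma}(b)-c\rho_\sigma(b))_+$. Equation~(\ref{ring}) holds for every ring. Hence $g_{b+}+g_{b-}\preceq f_b$ for almost every $b$, first at rational $c$ and then at all $c$ by continuity. We separate the two values of $\sigma$ by setting
\begin{equation}
\nu_{b-}=\big[\conv(f_b-g_{b+})\big]'',\qquad \nu_{b+}=\nu_b-\nu_{b-}.
\end{equation}
These depend measurably on $b$, because an envelope is an infimum over chords with rational endpoints. By (iii), $\nu_{b\sigma}$ is positive, with mass $\rho_\sigma$ and first moment $\rho_{L\sigma}$. We have thus obtained a solution, and it has $K_\ell=G_\ell=\Kmax_\ell$.

For the lower bound we fill the rings from the outside inward, using $G'_\ell=\conv(K-k_{(\ell,\infty)})$. The same two steps give $k_{(\ell,\ell']}\preceq G'_{\ell'}-G'_\ell$, and the rest of the argument is unchanged. The resulting solution has $K_\ell=K-G'_\ell=\Kmin_\ell$.

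\textit{Regular solutions.} Suppose now that $\int_Zq\,dx=0$, and fix $0<\epsilon<1$. On the open set $(0,1)\setminus Z$ the function $K-k$ is continuous and positive. We can therefore divide this set into countably many intervals $C_j$ such that
\begin{equation}
|C_j|\,m_j\le\epsilon\,\inf_{C_j}(K-k),\qquad m_j=\int_{C_j}q\,dx .
\end{equation}
In each interval with $m_j>0$, we replace $q\,dx$ by a point mass $m_j$ at its barycenter $x_j$. Let $K^\epsilon$ be the new potential. Only the interval containing $c$ contributes to $K(c)-K^\epsilon(c)$, because $(x-c)_+$ is linear on all the others. Hence
\begin{equation}\label{approx}
0\le K-K^\epsilon\le\epsilon\,(K-k)\le\epsilon n ,
\end{equation}
and in particular $k\preceq K^\epsilon$.

We apply either extremal construction to $K^\epsilon$, obtaining measures $\nu^\epsilon_{b\sigma}$ carried by the points $x_j$. We then spread each point back over its interval:
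\begin{equation}
h_\sigma(x,b)=\frac{q(x)}{m_j}\,\nu^\epsilon_{b\sigma}(\{x_j\}),\qquad x\in C_j .
\end{equation}
This restores $q(x)$, and it preserves the mass and the first moment at each $b$ and $\sigma$. It is thus a regular solution of Eq.~(\ref{data}).

The spreading raises $K_\ell$ by an amount between $0$ and $K-K^\epsilon$. Also, lowering a function by at most $\epsilon n$ lowers its envelope by at most $\epsilon n$. The two constructions therefore give, respectively,
\begin{equation}
\begin{split}
K_\ell&\ge\conv(K^\epsilon-k_{(0,\ell]})\ge\Kmax_\ell-\epsilon n,\\
K_\ell&\le K-\conv(K^\epsilon-k_{(\ell,\infty)})\le\Kmin_\ell+\epsilon n .
\end{split}
\end{equation}
Together with Eq.~(\ref{inverse}), this completes the proof of Results 1 and 2.

\section{Deformations which preserve the data}\label{app:def}

For a regular solution we can choose $\sigma$, a number $\epsilon>0$ and a compact set $D\subset(0,1)\times(0,\infty)$ of positive area on which $2\pi b\,h_\sigma\ge\epsilon$. Let $D'$ be the set of points $(x,b)$ for which all six points $(x+i\tau,b+j\tau)$, with $i=0,1,2$ and $j=0,1$, lie in $D$. For small $\tau>0$ it has positive area, by the continuity of translations in $L^1$. We add to $2\pi b\,h_\sigma$ the function
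\begin{equation}
\pm\frac\epsilon8\sum_{i,j}a_i\,a'_j\;\mathbf 1_{D'}(x-i\tau,b-j\tau),\qquad a=(1,-2,1),\quad a'=(-1,1).
\end{equation}
The density stays nonnegative. Equation~(\ref{data}) is preserved because $\sum_ja'_j=\sum_ia_i=\sum_ii\,a_i=0$.

The average of a function $\Phi(x,b)$ changes by $\pm\frac\epsilon8\int_{D'}dx\,db\,\Delta_x^2\Delta_b\Phi$, where $\Delta$ is the forward difference with step $\tau$. This is nonzero if $\partial_x^2\partial_b\Phi$ has a strict sign on a rectangle containing $D$. For $\Phi=b^s\chi(x)$ with $\chi''>0$ this holds everywhere. If $h$ is continuous and positive, $D$ can be taken to be a small rectangle around any chosen point.

\section{The solvable example}\label{app:ex}

For the data of Eq.~(\ref{example}), $k_S(c)=n_S(\frac13-c)_+$ with $n_S=\int_Sd^2b\,\rho$. Let $W$ be the potential of $q\,dx$ restricted to a window $[x_-,x_+]$ of mass $n_S$ and mean $\frac13$. Then $W\ge k_S$, with equality outside the window. The function $K-W$ is convex, and it is linear inside the window. Hence $\conv(K-k_S)=K-W$. In the upper solution each disk is therefore filled by one such window, and in the lower solution each outer ring is.

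Since $(x-\frac13)q$ is proportional to the derivative of $x^2(1-x)^4$, the function $x(1-x)^2$ takes equal values at $x_\pm$. This is solved by $x_++x_-=1-t$ and $x_+x_-=t^2$, with $0\le t\le\frac13$. Writing $\omega=x_+-x_-=\sqrt{(1-3t)(1+t)}$, we find
\begin{equation}
\begin{split}
m(t)&=\int_{x_-}^{x_+}q\,dx=\omega\,(1+t+3t^2+7t^3+4t^4),\\
V(t)&=\int_{x_-}^{x_+}\frac{q\,dx}{(1-x)^2}=\frac{10}{3}\,\omega\,(1+t),
\end{split}
\end{equation}
and $\omega V'=-20t(1+t)$. The quarks at $x_\pm$ lie at $b^2=a^2m$ in the upper solution and at $b^2=a^2(1-m)$ in the lower one. Therefore
\begin{equation}
\frac{\overline M_2}{a^2}=20\int_0^{1/3}dt\;t(1+t)(1+t+3t^2+7t^3+4t^4)=\frac{31720}{15309},\qquad \frac{\underline M_2}{a^2}=\frac{10}3-\frac{\overline M_2}{a^2}.
\end{equation}

If $A$ is left free, the rearrangement inequality puts the extremes at $b^2=a^2F(x)$ and $b^2=a^2[1-F(x)]$, where $F(x)=\int_0^xq$. They give $M_2/a^2=\int_0^1dx\,20x(1-x)F=50/21$ and $10/3-50/21=20/21$.

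\end{document}
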